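\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}_R}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Gnan}{\mathcal{G}(N;\alpha,\nu)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The second largest component in a geometric model for complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hyperbolic random graph of Krioukov et al.\ on $N$ vertices, in the range $1/2<\alpha<1$ where the degrees follow a power law with exponent between 2 and 3. Kiwi and Mitsche proved that its second largest component has order $(\log N)^{1/(1-\alpha)}$. We show that the size of this component, divided by $(\log N)^{1/(1-\alpha)}$, converges in probability, and we express the limit through a Beta function and the density of the giant component. We also find the exact constant in the stretched exponential tail of the size of a non-giant component, and the large deviation rate at which the giant loses a fraction $s<1/2$ of its vertices. All three results come from one variational problem, which plays the part of the Wulff problem in lattice percolation and which we solve.
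\end{abstract}

\section{Introduction}

Once a random graph has a giant component, it is natural to ask how large a piece can stay outside it. For the Erd\H{o}s--R\'enyi graph with $N$ vertices and average degree $\lambda>1$, the answer is asymptotically $\log N/(\lambda-1-\log\lambda)$~\cite{ER}. It reflects the exponential tail of the size of a small component.

Geometry changes this answer. In supercritical percolation on $\mathbb{Z}^d$, a finite cluster only has to pay for its boundary. The probability that it has $k$ vertices therefore decays exponentially in $k^{(d-1)/d}$. The constant in the exponent is given by an isoperimetric problem, the \emph{Wulff construction}. This was proved by Alexander, Chayes and Chayes~\cite{ACC} in two dimensions and by Cerf~\cite{Cerf} in three.

Models of complex networks combine geometry with a heavy-tailed degree distribution, and here a third mechanism appears. Vertices of high degree have long edges, so a region can be cut off only if such vertices are missing both inside it and far around it. The exponents produced by this mechanism are now well understood~\cite{KM19,JKM1,JKM2}. In this paper we determine the constants for the hyperbolic model.

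\subsection{The hyperbolic model}

The following model is due to Krioukov et al.~\cite{Krioukov}. Fix $\alpha,\nu>0$ and put $R=2\log(N/\nu)$. Let $\D$ be the disk of radius $R$ about the origin in the hyperbolic plane of curvature $-1$. Choose $v_1,\dots,v_N\in\D$ independently, each with a uniform angle $\theta$ and an independent radius $r$ of density
\[
\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},\qquad 0\le r\le R .
\]
The graph $\Gnan$ joins two of these points when their hyperbolic distance is at most $R$. We denote its largest and second largest components by $\C_1$ and $\C_2$, with ties broken arbitrarily, and the component of a vertex $v$ by $\C(v)$.

\subsubsection*{Notation}
Throughout, $1/2<\alpha<1$ and $\nu>0$ are fixed, and we abbreviate
\[
p:=2\alpha\in(1,2).
\]
Limits are taken as $N\to\infty$, and \emph{a.a.s.}\ means with probability $1-o(1)$. Implicit constants may depend on any parameter that has been fixed, but not on $N$. We write $|C|$ for the number of vertices of a component $C$, and $\mathrm{B}(\cdot,\cdot)$ for the Beta function.

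\subsubsection{Some facts about $\Gnan$}

The degrees follow a power law with exponent $2\alpha+1$, and their average is bounded~\cite{GPP}. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that in our range there is a giant component for every $\nu$. Fountoulakis and M\"uller~\cite{FM} then proved that $|\C_1|/N$ converges in probability to a constant
\[
c=c(\alpha,\nu)\in(0,1).
\]
This constant is the percolation probability of an infinite graph, which we recall in Section~\ref{sec:prop}.

Kiwi and Mitsche first bounded all other components by a power of $\log N$~\cite{KM15}. They later found the correct power~\cite{KM19}: a.a.s.\ $|\C_2|=\Theta((\log N)^{1/(1-\alpha)})$. Jorritsma, Komj\'athy and Mitsche placed this result in a general theory of spatial random graphs. In the case that corresponds to our model, they show that a vertex lies in a non-giant component of size at least $k$ with probability $\exp(-\Theta(k^{1-\alpha}))$~\cite{JKM1}, and that the giant falls short of its typical size by a constant factor with probability $\exp(-\Theta(N^{1-\alpha}))$~\cite{JKM2}. In each of these results the upper and lower bounds have different constants. To our knowledge, even the existence of the corresponding limits has been open.

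\subsection{Results}

Define
\begin{equation}\label{eq:gamma}
\gamma=\gamma(\alpha,\nu):=\frac{1}{1-\alpha}\left(\frac{\nu}{\pi\alpha}\,\mathrm{B}\Big(\frac1\alpha,\,1-\frac1{2\alpha}\Big)\right)^{\alpha}.
\end{equation}

\begin{theorem}\label{thm:second}
Let $1/2<\alpha<1$ and $\nu>0$. In $\Gnan$,
\[
\frac{|\C_2|}{(\log N)^{1/(1-\alpha)}}\longrightarrow c\,\gamma^{-1/(1-\alpha)}\qquad\text{in probability.}
\]
\end{theorem}

For example, if $\alpha=3/4$ then $|\C_2|$ is asymptotic to $c\,(\log N)^4/\gamma^4$, with $\gamma^4\approx364.2\,\nu^3$. The same constant governs the component of a typical vertex, on all scales between $1$ and $N$.

\begin{theorem}\label{thm:decay}
Let $1/2<\alpha<1$ and $\nu>0$. If $k=k(N)\to\infty$ and $k=o(N)$, then
\[
\P\big(|\C(v_1)|\ge k,\ \C(v_1)\neq\C_1\big)=\exp\Big(-(\gamma+o(1))\,(k/c)^{1-\alpha}\Big).
\]
\end{theorem}

Our third result concerns the scale $N$ itself. For $0<s<1$, let
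\begin{equation}\label{eq:I}
I(s):=\nu^\alpha\min_{\sigma>0}\left\{s\sigma+\frac{1-s}{\sigma}+\frac2\pi\int_0^\infty\arcsin\Big(\big[(u+\sigma)(u+\sigma^{-1})\big]^{-\frac1{2\alpha}}\Big)\,du\right\}.
\end{equation}
We will see that $I$ is positive and concave, and that $I(s)=(\gamma+o(1))s^{1-\alpha}$ as $s\to0$.

\begin{theorem}\label{thm:tail}
Let $1/2<\alpha<1$ and $\nu>0$. For every $s\in(0,1/2)$,
\[
\P\big(|\C_1|\le(1-s)\,cN\big)=\exp\Big(-(I(s)+o(1))\,N^{1-\alpha}\Big).
\]
\end{theorem}

For $s>1/2$, a single cut into two parts no longer makes the largest component small enough. We do not determine the rate for $s\ge1/2$.

The proofs build on the method that Abdullah, Bode and Fountoulakis~\cite{ABF} developed for typical distances. It has two parts. A path that passes beneath a vertex nearer to the origin is adjacent to that vertex. Moreover, a vertex moderately far from the boundary of $\D$ starts an \emph{exploding path}, along which the distance to the boundary grows geometrically. We use the first fact to show that no edge leaves the sector spanned by a component. We use both facts to show that the innermost vertex of a long sector is connected to a fraction $c$ of that sector. Our problem thus becomes that of finding the cheapest way to isolate a sector.

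A sector can be isolated by emptying a region of $\D$. This is how the lower bounds in~\cite{KM19} and, with so-called suppressed profiles, in~\cite{JKM1} are obtained. The new steps are to find the best region and to prove that nothing else is cheaper. For the latter, we split the disk into thin sectors and record only the innermost vertex of each. The empty area that these vertices certify is dominated by a sum of independent exponential variables. We then show that every separation of the graph forces this area to be at least the optimal one. The matching of levels behind this inequality is the classical monotone coupling of one-dimensional optimal transport (see~\cite{Villani}).

Section~\ref{sec:prelim} contains the geometric facts, the density estimates and the solution of the variational problem. Theorems~\ref{thm:second} and~\ref{thm:decay} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:tail} in Section~\ref{sec:tail}.

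\section{Preliminary results}\label{sec:prelim}

\subsection{Poissonisation}

We assign to the point $(r,\theta)\in\D$ a \emph{position} $x$, a \emph{mark} $u$ and a \emph{weight} $w$:
\[
x=\frac{N\theta}{2\pi}\in\T:=\mathbb{R}/N\mathbb{Z},\qquad u=\frac{\cosh(\alpha r)-1}{\cosh(\alpha R)-1}\in[0,1],\qquad w=u^{-1/p}.
\]
The vertices of $\G=\Gnan$ are then $N$ independent uniform points of $\T\times[0,1]$. From now on, \emph{area} means Lebesgue measure on $\T\times[0,1]$, and the \emph{distance} of two points is the distance $|x-x'|\in[0,N/2]$ between their positions. A point lies in an arc of $\T$ if its position does. The \emph{top} vertex of a finite set is the one with the smallest mark, that is, the one nearest to the origin. We ignore null events, such as two positions coinciding.

Let $\Po$ be the graph built by the same rule on a Poisson process of intensity $1$ on $\T\times[0,1]$. We use standard facts about Poisson processes, including the Mecke formula, as found in~\cite{LP}.

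\begin{lemma}\label{lem:poisson}
Let $N$ be large and let $\mathcal{E}$ be an event of the point configuration. Then $\P_\G(\mathcal{E})\le3\sqrt N\,\P_\Po(\mathcal{E})$. If $\mathcal{E}$ is determined by the points in an arc of length at most $N/2$, then $\P_\G(\mathcal{E})\le2\,\P_\Po(\mathcal{E})$.
\end{lemma}

\begin{proof}
The graph $\G$ is $\Po$ conditioned to have $N$ vertices, an event of probability $(1+o(1))(2\pi N)^{-1/2}$. This gives the first bound. In the second case, the number of points outside the arc is independent of the points inside it, and it is Poisson with mean at least $N/2$. Hence it takes any prescribed value with probability at most $(1+o(1))(\pi N)^{-1/2}$.
\end{proof}

For an arc $Q$, let $d(Q)$ be the mark of its top vertex, with $d(Q)=1$ if $Q$ contains no vertex.

\begin{fact}\label{fact:tops}
Let $Q_1,\dots,Q_M$ be disjoint arcs of length $b$, and let $T=\sum_i b\,d(Q_i)$. For $0<\eps<1$ and $t>0$,
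\[
\P_\Po(T\ge t)\le\eps^{-M}e^{-(1-\eps)t}.
\]
\end{fact}

\begin{proof}
The variables $b\,d(Q_i)$ are independent, and each is dominated by an exponential variable of mean $1$. So $\E e^{(1-\eps)T}\le\eps^{-M}$.
\end{proof}

\subsection{Geometric properties of $\D$}

Put $u_0:=N^{-\alpha-1/2}$. The set of points with mark below $u_0$ has area $Nu_0=o(1)$. The next lemma is a version of the usual estimate for the angle between adjacent points (compare~\cite{GPP,ABF}).

\begin{lemma}\label{lem:angle}
Fix $0<\mu_-<\nu<\mu_+$ and let $N$ be large.
\begin{enumerate}[(i)]
\item Two adjacent points remain adjacent if their marks or their distance are decreased.
\item Let $a,a'\ge u_0$. Two points with marks at most $a$ and $a'$, respectively, are adjacent if
\[
\sin\big(\pi|x-x'|/N\big)\le(\mu_-/N)\,(aa')^{-1/p}.
\]
\item If two points with marks at least $u_0$ are adjacent, then $\sin(\pi|x-x'|/N)<\mu_+ww'/N$.
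\end{enumerate}
\end{lemma}

\begin{proof}
By the hyperbolic law of cosines, two points are adjacent exactly when
\[
\sin^2\Big(\frac{\pi|x-x'|}{N}\Big)\le\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'} .
\]
This gives monotonicity in the distance. A hyperbolic ball of radius $R$ about a point of $\D$ is convex and contains the origin, which gives monotonicity in the marks.

For marks at least $u_0$, the radii tend to infinity uniformly. Therefore $w=(1+o(1))e^{(R-r)/2}$, and the right-hand side above equals $(1+o(1))e^{R-r-r'}=(1+o(1))(\nu ww'/N)^2$. This proves (iii). For (ii), apply the same estimate to the marks $\min\{a,1\}$ and $\min\{a',1\}$, and then use (i).
\end{proof}

Let $\kappa:=\nu/(2\pi)$. Taking $\mu_-=\nu/2$ and $\mu_+=2\nu$, and using $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$, we obtain two cruder rules. For $a,a'\ge u_0$,
\begin{align}
u\le a,\quad u'\le a',\quad |x-x'|\le\kappa\,(aa')^{-1/p}\quad&\Longrightarrow\quad\text{adjacent},\label{eq:suff}\\
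u,u'\ge u_0\ \text{ and adjacent}\quad&\Longrightarrow\quad|x-x'|\le\nu ww'.\label{eq:nec}
\end{align}

The \emph{arc of an edge} is the shorter closed arc between the positions of its ends. Lemma~\ref{lem:angle}(i) immediately gives the crossing property used in~\cite{ABF} (see also~\cite{FM}).

\begin{fact}\label{fact:cross}
If a vertex $y\ne z$ lies on the arc of an edge $zz'$ and $u_y\le u_{z'}$, then $y$ is adjacent to $z$.
\end{fact}

\begin{definition}
The \emph{span} of a component is the union of the positions of its vertices and the arcs of its edges. It is a point, a closed arc or the whole of $\T$.
\end{definition}

\begin{lemma}\label{lem:span}
Let $H$ be an induced subgraph of $\G$ or $\Po$, and let $C$ be a component of $H$ with span $J$.
\begin{enumerate}[(i)]
\item A vertex of $H$ that lies in $J$, and whose mark is at most every mark in $C$, belongs to $C$.
\item No edge of $H$ joins a vertex in $J$ to a vertex outside $J$.
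\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a vertex $y$ of $H$ lies in $J$ but does not belong to $C$. Then $y$ lies on the arc of an edge $zz'$ of $C$, and Fact~\ref{fact:cross} forces $u_y>\max\{u_z,u_{z'}\}$. This proves (i).

For (ii), let $yy'$ be an edge with $y$ in $J$ and $y'$ outside $J$. Then $y\notin C$, so we may take $zz'$ as above. The arc of $yy'$ leaves the arc of $zz'$, so it contains one of its ends, say $z$. Since $u_z<u_y$, Fact~\ref{fact:cross} shows that $z$ is adjacent to $y'$. Thus $y'\in C$, a contradiction.
\end{proof}

\subsection{Properties of $\Gnan$}\label{sec:prop}

Take a Poisson process of intensity $1$ on $\mathbb{R}\times(0,1]$, and add a point $o$ with position $0$ and an independent uniform mark. Let $\Gamma$ be the graph that joins two of these points when $|x-x'|\le(\nu/\pi)ww'$. After the substitution $(x,u)\mapsto(\pi x/\nu,-\alpha^{-1}\log u)$, this is the continuum model of~\cite{FM}. It is proved there that the limit $c$ of $|\C_1|/N$ is positive and satisfies
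\[
c=\P(\text{the component of $o$ in $\Gamma$ is infinite}).
\]
This is all that we need from~\cite{FM}. For fixed $\ell$, Lemma~\ref{lem:angle} allows us to couple $\Gamma$ with $\Po\cup\{o\}$ so that a.a.s.\ they induce the same graph on the positions in $[-\ell,\ell]$. We call this the \emph{local coupling}.

The next two lemmas say that the density of a large component in a long arc is $c$. The first remains valid when the vertices of smallest mark are removed.

\begin{lemma}\label{lem:dense}
Let $b=b(N)\to\infty$ with $b\le N/2$, and let $0\le a=o(b^{-\alpha})$. Let $Q$ be an arc of length $b$, and let $H$ be the subgraph of $\Po$ induced on $Q\times[a,1]$. For every $\eps>0$, a.a.s.\ the component $C^*$ of the top vertex of $H$ has at least $(c-\eps)b$ vertices.
\end{lemma}

\begin{proof}
We begin with a form of the exploding paths of~\cite{ABF}.

\begin{claim}\label{clm:explode}
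There is a function $q$ with $q(K)\to0$ as $K\to\infty$ for which the following holds. If $K$ is a large constant and $N$ is large enough, then any given arc $I_0\subset Q$ of length $K$ contains a vertex of $C^*$ with probability at least $1-q(K)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:explode}]
Choose arcs $I_0\subset I_1\subset\dots\subset I_m=Q$ whose lengths satisfy $\ell_0=K$ and $\ell_{i+1}=\min\{\ell_i^{1/\sqrt\alpha},b\}$. Let $z_i$ be the top vertex of $H$ in $I_i$. For $i<m$, put $a_i=(\kappa/\ell_{i+1})^\alpha$. When $K$ and $N$ are large, $\max\{2a,u_0\}\le a_i\le1$. Hence $z_i$ exists and has mark at most $a_i$, except with probability
\[
e^{-\ell_i(a_i-a)}\le\exp\big(-\tfrac12\kappa^\alpha\ell_i^{1-\sqrt\alpha}\big).
\]
If it does, then $z_{i+1}$ also has mark at most $a_i$, and the two vertices are at distance at most $\ell_{i+1}=\kappa(a_i^2)^{-1/p}$. By~\eqref{eq:suff}, they are equal or adjacent. As $z_m$ is the top vertex of $H$, we may take
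\[
q(K)=\sum_{i\ge0}\exp\big(-\tfrac12\kappa^\alpha K^{(1-\sqrt\alpha)\alpha^{-i/2}}\big).\qedhere
\]
\end{proof}

Fix a large $K$. An infinite component of $\Gamma$ is unbounded. So there is a constant $\ell\ge2K$ such that, with probability at least $c-\eps/4$, some path of $\Gamma$ with positions in $[-\ell,\ell]$ joins $o$ to a vertex at distance at least $2K$ from $o$.

Call a vertex $v$ of $H$ \emph{long} if it is at distance at least $\ell$ from the ends of $Q$, and some path of $H$ that stays within distance $\ell$ of $v$ joins it to a vertex at distance at least $2K$ from $v$. Let $X$ be the number of long vertices. Since $a\to0$, the Mecke formula and the local coupling give $\E X\ge(c-\eps/4-o(1))b$. The contribution of each unit arc to $X$ is bounded by a Poisson variable of mean $1$, and unit arcs more than $2\ell$ apart contribute independently. Thus $\operatorname{Var}X=O(b)$, and a.a.s.\ $X\ge(c-\eps/2)b$.

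Cut $Q$ into consecutive cells of length $K$ and a shorter remainder. If $v$ is long, the span $J$ of its component in $H$ contains one of the two cells next to the cell of $v$. Suppose that both of these cells contain a vertex of $C^*$. Then all of $C^*$ lies in $J$ by Lemma~\ref{lem:span}(ii), and so $v\in C^*$ by Lemma~\ref{lem:span}(i).

By Claim~\ref{clm:explode} and the Cauchy--Schwarz inequality, the expected number of long vertices of a given cell that are not in $C^*$ is therefore at most $\sqrt{(K^2+K)\cdot2q(K)}\le2K\sqrt{q(K)}$. Markov's inequality now gives
\[
\limsup_{N\to\infty}\P\big(|C^*|<(c-\eps)b\big)\le4\sqrt{q(K)}/\eps .
\]
Let $K\to\infty$.
\end{proof}

For the opposite bound we need an error probability much smaller than $\exp(-L^{1-\alpha})$ in an arc of length $L$. A single vertex of very large weight can raise the density, so such vertices have to be excluded. Put
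\[
\eta:=(2\alpha-1)/8 .
\]

\begin{lemma}\label{lem:sparse}
For every $\eps>0$ there is an $L_0$ such that the following holds for $L_0\le L\le N$. Let $J$ be an arc of length $L$, and let $H$ be the subgraph of $\Po$ induced on $J\times[L^{-\alpha-\eta},1]$. Then $H$ has a component with more than $(c+\eps)L$ vertices with probability at most $\exp(-L^{1-\alpha+\eta})$.
\end{lemma}

\begin{proof}
We prove the statement with $5\eps$ in place of $\eps$. Choose $K>1$ so that, with probability at least $1-c-\eps$, the component of $o$ in $\Gamma$ has at most $K$ vertices, all of weight at most $K$. Let $\ell\ge2\nu K^3$ be a constant, to be fixed below. For a vertex $v$ of $\Po$, let $C_v$ be its component in the subgraph of $\Po$ induced on the vertices within distance $\ell$ of $v$. Call $v$ \emph{confined} if $C_v$ has at most $K$ vertices, all of weight at most $K$.

We first count the vertices in $J$ that are not confined. Cut $J$ into cells of length $\ell$, leaving out at least $\ell$ at each end and at most $3\ell$ in total. By the Mecke formula and the local coupling, the number of such vertices in a cell has mean at most $(c+2\eps)\ell$ when $N$ is large. It is also bounded by a Poisson variable of mean $\ell$. Cells whose indices are congruent modulo $3$ give independent counts. We apply Chernoff's bound to the three classes and to the number of vertices in the part left out. Except with probability $e^{-\Omega(L)}$, at most $(c+3\eps)L$ vertices in $J$ are not confined.

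Now let $C$ be a component of $H$ with more than $K$ vertices, and let $v\in C$ be confined. Some edge $v'z$ of $C$ has $v'\in C_v$ and $z\notin C_v$, and necessarily $|x_z-x_v|>\ell$. By~\eqref{eq:nec}, $|x_{v'}-x_v|\le\nu K^3\le\ell/2$. Therefore
\[
\ell<|x_z-x_v|\le2|x_z-x_{v'}|\le2\nu Kw_z .
\]
Put $K'=\ell/(2\nu K)>K$ and $W=L^{(\alpha+\eta)/p}$, and call a vertex in $J$ \emph{heavy} if its weight is in $[K',W]$. We have shown that $v$ lies in the union $U$ of the arcs $[x_z-2\nu Kw_z,\,x_z+2\nu Kw_z]$ over the heavy vertices $z$.

The length of $U$ is at most $4\nu KS$, where $S$ is the total weight of the heavy vertices. We have $\E S\le\frac{p}{p-1}(K')^{1-p}L$, and we choose $\ell$ so large that this is at most $m:=\eps L/(12\nu K)$. Since $e^y-1\le2y$ on $[0,1]$,
\[
\E e^{S/W}\le e^{2m/W},\qquad\text{and hence}\qquad\P(S\ge3m)\le e^{-m/W}.
\]
If $S<3m$, then $U$ has length at most $\eps L$. The vertices of weight at most $K$ are independent of the heavy ones. So at most $2\eps L$ of them lie in $U$, except with probability $e^{-\Omega(L)}$.

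Altogether, every component of $H$ has at most $(c+5\eps)L$ vertices, except with probability $e^{-\Omega(L/W)}$. Finally, $L/W=L^{1/2-\eta/p}$ and $1/2-\eta/p>1-\alpha+\eta$.
\end{proof}

The giant component can be recognised by its span.

\begin{lemma}\label{lem:giant}
Fix a sufficiently small $\delta>0$. With probability $1-\exp(-\Omega(N^{1-\alpha}))$, the span of $\C_1$ in $\G$ is longer than $\delta N$, and the span of every other component is not.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson} we may work in $\Po$. The \emph{core} consists of the vertices with $r\le R/2$. It is a clique, and it corresponds to the marks up to $(1+o(1))(\nu/N)^\alpha$.

Split $\T$ into $\lfloor N^{1-\alpha}\rfloor$ arcs of equal length $b$. By Lemma~\ref{lem:dense} with $a=0$, each arc has probability bounded away from $0$ of having a top vertex that belongs to the core and is connected, within the arc, to at least $cb/2$ vertices. These events are independent. So there is a constant $c'\in(0,1)$ such that the component of the core has at least $c'N$ vertices, with the required probability.

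Let $\delta<c'/4$, and split $\T$ into $\lceil2/\delta\rceil$ equal arcs. With the required probability, each of them contains a core vertex and at most $\delta N$ vertices in all. A span longer than $\delta N$ contains one of these arcs, so its component contains the core by Lemma~\ref{lem:span}(i). Any other span meets at most four of the arcs, so its component has at most $4\delta N<c'N$ vertices.
\end{proof}

\subsection{A variational problem}

For $a,a'>0$ with $aa'\ge1$, put $g(a,a')=\frac2\pi\arcsin\big((aa')^{-1/p}\big)$. For $0<s<1$ and $\tau,\tau'>0$ with $\tau\tau'\ge1$, put
\[
F_s(\tau,\tau')=s\tau+(1-s)\tau'+\int_0^\infty g(u+\tau,u+\tau')\,du .
\]
Since $(u+\tau)(u+\tau')\ge(1+u)^2$, we have
\begin{equation}\label{eq:gbound}
g(u+\tau,u+\tau')\le(1+u)^{-1/\alpha},
\end{equation}
so the integral is finite.

The meaning of $F_s$ is as follows. Suppose that the two sides of a separation occupy fractions $s$ and $1-s$ of the circle, and that their smallest marks, suitably rescaled, are $\tau$ and $\tau'$. The first two terms measure the empty area beneath these marks. The integrand is the fraction of the circle taken up by the two gaps that must separate the vertices of mark at most $u+\tau$ on one side from those of mark at most $u+\tau'$ on the other.

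\begin{lemma}\label{lem:var}
For every $s\in(0,1)$ there are $\sigma>0$ and continuous, strictly decreasing functions $A_1,A_2$ on $[0,\infty)$, tending to $0$, such that the following hold with $\sigma'=1/\sigma$.
\begin{enumerate}[(i)]
\item $A_1(0)=s$, $A_2(0)=1-s$, and $A_1(u)+A_2(u)=g(u+\sigma,u+\sigma')$ for all $u\ge0$.
\item $A_1(u)+A_2(u')\ge g(u+\sigma,u'+\sigma')$ for all $u,u'\ge0$.
\item $F_s(\tau,\tau')\ge F_s(\sigma,\sigma')=\nu^{-\alpha}I(s)$ whenever $\tau\tau'\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y\mapsto\arcsin(e^{-y/p})$ is decreasing and convex on $[0,\infty)$, and $\log a+\log a'$ is concave. Hence $g$ is convex on the convex set $\{aa'\ge1\}$. Let
\[
g_1(a,a')=-\frac{\partial g}{\partial a}=\frac{1}{\pi\alpha\,a\sqrt{(aa')^{1/\alpha}-1}},\qquad g_2(a,a')=-\frac{\partial g}{\partial a'}=g_1(a',a).
\]
Both functions are positive and decreasing in each variable. For $\sigma>0$ and $\sigma'=1/\sigma$, define
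\[
A_i(u)=\int_u^\infty g_i(v+\sigma,v+\sigma')\,dv\qquad(i=1,2).
\]
Then $A_1(u)+A_2(u)=g(u+\sigma,u+\sigma')$, and in particular $A_1(0)+A_2(0)=1$.

The integrand of $A_1$ is at most $(\pi\alpha\sigma)^{-1}((1+v)^{2/\alpha}-1)^{-1/2}$, which is integrable on $(0,\infty)$. So $A_1(0)$ is continuous in $\sigma$ and tends to $0$ as $\sigma\to\infty$. By symmetry it tends to $1$ as $\sigma\to0$. Choosing $\sigma$ with $A_1(0)=s$ gives (i).

For (ii), we may assume by symmetry that $u\le u'$. Then
\begin{align*}
g(u+\sigma,u'+\sigma')&=g(u'+\sigma,u'+\sigma')+\int_u^{u'}g_1(v+\sigma,u'+\sigma')\,dv\\
&\le A_1(u')+A_2(u')+\int_u^{u'}g_1(v+\sigma,v+\sigma')\,dv=A_1(u)+A_2(u').
\end{align*}

For (iii), convexity gives, for $u>0$,
\[
g(u+\tau,u+\tau')\ge g(u+\sigma,u+\sigma')-(\tau-\sigma)g_1-(\tau'-\sigma')g_2,
\]
where $g_1$ and $g_2$ are evaluated at $(u+\sigma,u+\sigma')$. Integrating over $u$ and using (i), we get $F_s(\tau,\tau')\ge F_s(\sigma,\sigma')$. In particular, $\sigma$ attains the minimum in~\eqref{eq:I}.
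\end{proof}

By~\eqref{eq:I}, the function $I$ is a minimum of affine functions of $s$. It is therefore concave, and so continuous on $(0,1)$. It is positive because the minimum is attained, and the substitution $\sigma\mapsto1/\sigma$ shows that $I(s)=I(1-s)$.

\begin{lemma}\label{lem:line}
For all $s,\mu>0$,
\begin{equation}\label{eq:line}
\min_{\sigma>0}\left\{s\sigma+\frac{2\mu}{\pi}\int_0^\infty\big(u(u+\sigma)\big)^{-1/p}\,du\right\}=(\mu/\nu)^\alpha\,\gamma\,s^{1-\alpha}.
\end{equation}
Moreover, $I(s)=(\gamma+o(1))s^{1-\alpha}$ as $s\to0$.
\end{lemma}

\begin{proof}
The integral in~\eqref{eq:line} equals $\sigma^{1-1/\alpha}\,\mathrm{B}(\frac1\alpha-1,1-\frac1p)$, and
\[
\mathrm{B}\big(\tfrac1\alpha,1-\tfrac1p\big)=2(1-\alpha)\,\mathrm{B}\big(\tfrac1\alpha-1,1-\tfrac1p\big).
\]
Differentiating, we find that the minimum is attained at
\[
\sigma=\Big(\frac{\mu}{\pi\alpha s}\,\mathrm{B}\big(\tfrac1\alpha,1-\tfrac1p\big)\Big)^\alpha
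\]
and equals $s\sigma/(1-\alpha)$. This proves~\eqref{eq:line}.

Substitute $u=\sigma y$ in the integral in~\eqref{eq:I}. Dominated convergence, with $\arcsin z\le\pi z/2$, shows that as $\sigma\to\infty$ this integral is asymptotic to the integral in~\eqref{eq:line}. The term $(1-s)/\sigma$ is of smaller order, because $1/\alpha-1<1$. Taking $\sigma=s^{-\alpha}$ shows that $I(s)=O(s^{1-\alpha})$. The term $(1-s)/\sigma$ then forces the minimiser in~\eqref{eq:I} to tend to infinity as $s\to0$, and the minimiser in~\eqref{eq:line} does so too. The second assertion now follows from~\eqref{eq:line} with $\mu=1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:second} and~\ref{thm:decay}: upper bounds}\label{sec:upper}

The main step is to bound the probability of a span of given length.

\begin{lemma}\label{lem:cost}
For every $\eps>0$ there are $\delta>0$ and $L_0$ such that the following holds for $L_0\le L\le\delta N$ and $x_0\in\T$. The probability that $\G$ has a component whose span has length in $[L,2L]$ and comes within distance $1$ of $x_0$ is at most $\exp(-(\gamma-\eps)L^{1-\alpha})$.
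\end{lemma}

\begin{proof}
We may assume that $\eps<\min\{\gamma,1\}$. Fix $\mu<\nu$ with $(\mu/\nu)^\alpha\gamma>\gamma-\eps$. Let $M$ be a large integer, chosen below, and put $\delta=1/(4(M+3))$. The \emph{window} is the arc of length $2(M+3)L\le N/2$ centred at $x_0$. Cut it into $2M(M+3)$ \emph{blocks} of length $b=L/M$, and let $T$ be the sum of $b\,d(Q)$ over all blocks $Q$.

\begin{claim}\label{clm:area}
If $M$ and then $L_0$ are chosen large enough, the event in the lemma implies that $T\ge(\gamma-\eps)L^{1-\alpha}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:area}]
If some block has no vertex, then $T\ge L/M\ge\gamma L^{1-\alpha}$. So assume that every block has a top vertex. Let $J$ be the span in question. Call a block \emph{inner} if its top vertex lies in $J$, and \emph{outer} otherwise. The inner blocks are consecutive and have total length at least $L-2b$. On each side of them, the outer blocks have total length at least $ML$.

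Let $\sigma$ be the smallest value of $d$ on the inner blocks. Put $d^*(Q)=d(Q)-\sigma$ if $Q$ is inner, and $d^*(Q)=d(Q)$ if $Q$ is outer. Then
\begin{equation}\label{eq:layers}
T\ge(L-2b)\sigma+\int_0^\infty b\cdot\#\{Q:d^*(Q)>u\}\,du .
\end{equation}

Fix $u\ge u_0$. Start from the rightmost inner block with $d^*\le u$, and move to the right until we meet another block with $d^*\le u$ or reach the end of the window. In the second case we have passed blocks of total length at least $ML$. In the first case the block that we meet is outer. By Lemma~\ref{lem:span}(ii), its top vertex is not adjacent to the top vertex of the starting block. Their marks are at most $u$ and $u+\sigma$, so by Lemma~\ref{lem:angle}(ii) their distance exceeds $\frac\mu\pi(u(u+\sigma))^{-1/p}$. The blocks strictly between them have total length at least this distance minus $2b$.

The same argument applies to the left, and the two stretches of blocks are disjoint. Thus the integrand in~\eqref{eq:layers} is at least
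\[
2\min\Big\{\Big(\frac\mu\pi\big(u(u+\sigma)\big)^{-1/p}-2b\Big)_+,\ ML\Big\}.
\]
We rescale $u$ and $\sigma$ by $L^{-\alpha}$, and note that $u_0L^\alpha\le N^{-1/2}\le1/M$. This gives $T\ge L^{1-\alpha}\inf_{\tau\ge0}\Phi_M(\tau)$, where
\[
\Phi_M(\tau)=\Big(1-\frac2M\Big)\tau+2\int_{1/M}^\infty\min\Big\{\Big(\frac\mu\pi\big(u(u+\tau)\big)^{-1/p}-\frac2M\Big)_+,\ M\Big\}\,du .
\]
The functions $\Phi_M$ are continuous on $[0,\infty)$, and $\Phi_M(\tau)\ge\tau/2$ for $M\ge4$. As $M\to\infty$ they increase to the function minimised in~\eqref{eq:line} with $s=1$, which is infinite at $\tau=0$. The sets $\{\tau:\Phi_M(\tau)\le\gamma-\eps\}$ are therefore compact and nested. By~\eqref{eq:line} and the choice of $\mu$, their intersection is empty. So one of them is empty, and we fix $M$ accordingly.
\end{proof}

The variable $T$ is determined by the points in the window. By Lemma~\ref{lem:poisson} and Fact~\ref{fact:tops}, the probability in the lemma is at most
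\[
2\eps^{-2M(M+3)}\exp\big(-(1-\eps)(\gamma-\eps)L^{1-\alpha}\big).
\]
The prefactor does not depend on $L$. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

We now pass from the length of a span to the number of vertices. Let $\mathcal{E}_k(x_0)$ be the event that some component other than $\C_1$ has at least $k$ vertices, one of which is within distance $1$ of $x_0$.

\begin{lemma}\label{lem:size}
If $k\to\infty$ and $k=o(N)$, then $\P_\G(\mathcal{E}_k(x_0))\le\exp\big(-(\gamma-o(1))(k/c)^{1-\alpha}\big)$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$ and put $L=(1-\eps)k/c$. Let $\delta$ be small enough for Lemmas~\ref{lem:giant} and~\ref{lem:cost}. Let $C$ be a component that realises $\mathcal{E}_k(x_0)$, and let $\Lambda$ be the length of its span.

By Lemma~\ref{lem:giant}, the case $\Lambda>\delta N$ has probability $\exp(-\Omega(N^{1-\alpha}))$. By Lemma~\ref{lem:cost}, the case $L\le\Lambda\le\delta N$ has probability at most
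\[
\sum_{j\ge0}\exp\big(-(\gamma-\eps)(2^jL)^{1-\alpha}\big)\le2\exp\big(-(\gamma-\eps)L^{1-\alpha}\big).
\]

Suppose finally that $\Lambda<L$, and put $L'=L+1$. Then $C$ lies in one of $O(L)$ arcs $J=[x_0+i,\,x_0+i+L']$ with $i\in\mathbb{Z}$. Fix such an arc and let $a=(L')^{-\alpha-\eta}$. There are two possibilities.
\begin{enumerate}[1.]
\item All marks in $C$ are at least $a$. Then the graph induced on $J\times[a,1]$ has a component with at least $k>(c+c\eps/2)L'$ vertices. By Lemmas~\ref{lem:poisson} and~\ref{lem:sparse}, this has probability at most $2\exp(-L^{1-\alpha+\eta})$.
\item Some vertex $z\in C$ has mark less than $a$. Put $a'=(\kappa/2)^p(L')^{-\alpha+\eta}$, so that $\kappa(aa')^{-1/p}=2L'$. By~\eqref{eq:suff}, any vertex of mark at most $a'$ in the arc of length $L'$ that follows $J$ would be adjacent to $z$. Since $C$ lies in $J$, there is no such vertex. This has probability at most $e^{-a'L'}=\exp(-\Omega(L^{1-\alpha+\eta}))$.
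\end{enumerate}
As $L=o(N)$, the sum of all these bounds is at most $3\exp(-(\gamma-\eps)L^{1-\alpha})$ for large $N$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}: upper bound]
Let $k=(1+\eps)\,c\,(\gamma^{-1}\log N)^{1/(1-\alpha)}$. If $|\C_2|\ge k$, then $\mathcal{E}_k(x_0)$ occurs for one of the $N$ integers $x_0\in\T$. By Lemma~\ref{lem:size}, this has probability at most $N^{1-(1+\eps)^{1-\alpha}+o(1)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}: upper bound]
Call a vertex \emph{stranded} if it belongs to a component other than $\C_1$ with at least $k$ vertices. We may break ties for $\C_1$ uniformly at random, since by Lemma~\ref{lem:giant} a tie has probability $\exp(-\Omega(N^{1-\alpha}))$. By exchangeability and rotation invariance, for every arc $J$ of length $L>0$,
\begin{equation}\label{eq:exch}
\P(v_1\text{ is stranded})=L^{-1}\,\E\,\#\{\text{stranded vertices in }J\}.
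\end{equation}
Take $J=[0,1]$, and let $X$ be the number of vertices in $J$. Then $X$ is binomial with mean $1$, and the right-hand side is at most
\[
k\,\P(\mathcal{E}_k(0))+\E\big[X\mathbf{1}_{X>k}\big]=k\,\P(\mathcal{E}_k(0))+O(e^{-k}).
\]
Lemma~\ref{lem:size} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:second} and~\ref{thm:decay}: lower bounds}\label{sec:lower}

We first turn the functions of Lemma~\ref{lem:var} into a region whose emptiness isolates an arc.

\begin{definition}
A set $Z\subset\T\times[0,1]$ \emph{shields} the arc $J$ if no point of $(J\times[0,1])\setminus Z$ is adjacent to a point of $((\T\setminus J)\times[0,1])\setminus Z$.
\end{definition}

Fix $\mu>\nu$. Let $J$ be an arc of length $sN$ with $0<s<1$, and take $\sigma,\sigma',A_1,A_2$ from Lemma~\ref{lem:var}. For $x\in\T$, let $y(x)$ be the distance from $x$ to the nearer end of $J$. Define
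\begin{equation}\label{eq:h}
h(x)=\Big(\frac\mu N\Big)^{\alpha}\times
\begin{cases}
\sigma+A_1^{-1}\big(2y(x)/N\big),&x\in J,\\[2pt]
\sigma'+A_2^{-1}\big(2y(x)/N\big),&x\notin J,
\end{cases}
\end{equation}
with $h=\infty$ at the two ends of $J$. Let $Z_J$ be the set of points $(x,u)$ with $u\le\max\{h(x),u_0\}$.

\begin{lemma}\label{lem:shield}
For large $N$, uniformly in $s$, the set $Z_J$ shields $J$. Moreover,
\[
\int_\T h(x)\,dx=(\mu/\nu)^\alpha I(s)N^{1-\alpha},
\]
and the area of $Z_J$ exceeds this by at most $Nu_0=o(1)$.
\end{lemma}

\begin{proof}
Let $(x,u)$ and $(x',u')$ be points outside $Z_J$, with $x\in J$ and $x'\notin J$. Write $y(x)=NA_1(v)/2$ and $y(x')=NA_2(v')/2$. Each arc from $x$ to $x'$ passes through an end of $J$. So Lemma~\ref{lem:var}(ii) gives
\[
\frac N2\ge|x-x'|\ge y(x)+y(x')\ge\frac N2\,g(v+\sigma,v'+\sigma').
\]
It follows that
\[
\sin\Big(\frac{\pi|x-x'|}N\Big)\ge\big((v+\sigma)(v'+\sigma')\big)^{-1/p}=\frac\mu N\big(h(x)h(x')\big)^{-1/p}\ge\frac{\mu ww'}{N}.
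\]
By Lemma~\ref{lem:angle}(iii), the two points are not adjacent.

Next, $\int_0^{A_i(0)}A_i^{-1}=\int_0^\infty A_i$. Hence, by parts (i) and (iii) of Lemma~\ref{lem:var},
\[
\int_\T h=\mu^\alpha N^{1-\alpha}\Big(s\sigma+(1-s)\sigma'+\int_0^\infty(A_1+A_2)\Big)=(\mu/\nu)^\alpha I(s)N^{1-\alpha}.\qedhere
\]
\end{proof}

Emptying this region does not reduce the density of the main component inside $J$.

\begin{lemma}\label{lem:island}
Fix $\mu>\nu$ and $\eps\in(0,c)$. Let $J$ be an arc of length $L$, where $L\to\infty$ and $L=o(N)$, and put $Z=Z_J\cup(J\times[0,L^{-2}])$. Then $Z$ shields $J$ and has area at most $((\mu/\nu)^\alpha\gamma+o(1))L^{1-\alpha}$. Furthermore, a.a.s.\ the vertices of $\Po$ in $(J\times[0,1])\setminus Z$ contain a connected subgraph with at least $(c-\eps)L$ vertices.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:shield} and~\ref{lem:line}.

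Obtain $J'$ from $J$ by removing an arc of length $\eps L/4$ at each end. On $J$, the function $h$ increases towards the ends, and its integral is $O(L^{1-\alpha})$. Hence $h=O(L^{-\alpha})$ on $J'$. So there is a constant $K$ such that, with $a=KL^{-\alpha}$, the set $J'\times[a,1]$ is disjoint from $Z$. We use only the vertices in this set.

Cut $J'$ into equal blocks of length $b=\Theta(L^{(1+\alpha)/2})$. Since $ab=\Theta(L^{(1-\alpha)/2})$, a.a.s.\ every block has a vertex with mark in $[a,2a]$. In that case the top vertices of consecutive blocks are adjacent by~\eqref{eq:suff}, because $2b\le\kappa(2a)^{-1/\alpha}=\Theta(L)$.

We also have $a=o(b^{-\alpha})$. By Lemma~\ref{lem:dense} and Markov's inequality, a.a.s.\ in all but an $o(1)$ fraction of the blocks the top vertex is connected to at least $(c-\eps/4)b$ vertices of its own block. We obtain a connected subgraph with at least $(1-o(1))(c-\eps/4)(1-\eps/2)L\ge(c-\eps)L$ vertices.
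\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}: lower bound]
Put $L=k/(c-\eps)$. Take $J$ and $Z$ as in Lemma~\ref{lem:island}, and let $m=O(L^{1-\alpha})$ be the area of $Z$. The set $Z$ contains no vertex of $\G$ with probability $(1-m/N)^N=e^{-(1+o(1))m}$.

Given this event, the vertices of $\G$ are the first $N$ terms of a sequence of independent uniform points outside $Z$. The restriction of $\Po$ to the complement of $Z$ can be realised as an initial segment of the same sequence, whose length is Poisson with mean $N-m$. This length is at most $N$ with probability at least $1/3$. By Lemma~\ref{lem:island}, with conditional probability at least $1/4$ the arc $J$ therefore contains a connected subgraph of $\G$ with at least $k$ vertices.

Since $Z$ shields $J$, the component containing this subgraph lies in $J$. Outside the exceptional event of Lemma~\ref{lem:giant}, it is not $\C_1$. By~\eqref{eq:exch},
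\[
\P(v_1\text{ is stranded})\ge\frac kL\Big(\frac14e^{-(1+o(1))m}-e^{-\Omega(N^{1-\alpha})}\Big).
\]
The last term is negligible because $L=o(N)$. Now let $\mu\downarrow\nu$ and $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}: lower bound]
Fix a small $\eps>0$ and define $L$ by $\gamma L^{1-\alpha}=(1-3\eps)\log N$. Choose $\mu>\nu$ so that the area in Lemma~\ref{lem:island} is at most $(1-2\eps)\log N$ for large $N$. Take $\lfloor N^{1-\eps}\rfloor$ disjoint arcs of length $N^\eps$, which we call \emph{zones}. Let $J_i$ be the arc of length $L$ in the middle of zone $i$, and let $Z_i$ be the set that Lemma~\ref{lem:island} associates with it.

We work first in $\Po$, which we expose in two rounds. Put $a_1=N^{-\eps(\alpha+1/2)}$, and note that $u_0\le a_1<L^{-2}$. In the first round we expose the vertices with marks greater than $a_1$. Zone $i$ \emph{succeeds} if both of the following hold:
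\begin{itemize}
\item no exposed vertex of the zone belongs to $Z_i$;
\item the vertices in $(J_i\times[0,1])\setminus Z_i$, all of which have been exposed, contain a connected subgraph with at least $(c-\eps)L$ vertices.
\end{itemize}
The two conditions concern disjoint sets, so a zone succeeds with probability at least $\frac12N^{-1+2\eps}$. Different zones are independent. Thus a.a.s.\ some zone succeeds, and we let $i$ be the first one that does.

Let $W_i$ be the set of points outside zone $i$ that are adjacent to some point of $J_i\times[L^{-2},1]$. A point of $W_i$ is at some distance $y\ge N^\eps/3$ from $J_i$, and by~\eqref{eq:nec} its mark is at most $\max\{u_0,\nu^pL^2y^{-p}\}$. Since $p>\alpha+1/2$, all these marks are at most $a_1$ for large $N$. Also, the area of $W_i$ is at most
\[
Nu_0+2\int_{N^\eps/3}^\infty\nu^pL^2y^{-p}\,dy=o(1).
\]

Let $Z^*$ be the union of $W_i$ and the part of $Z_i$ inside zone $i$. Then $Z^*$ shields $J_i$ and has area $O(\log N)$. It contains no vertex exposed in the first round, and its unexposed part has area at most $N^\eps a_1+o(1)=o(1)$. So a.a.s.\ it still contains no vertex after the second round, in which we expose the remaining marks.

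We can obtain $\G$ from $\Po$ by adding independent uniform points or deleting uniformly chosen vertices, until exactly $N$ are left. A.a.s.\ at most $N^{2/3}$ points are added or deleted. Hence a.a.s.\ no added point falls in $Z^*$, and no vertex is deleted from a previously chosen connected subgraph on $\lceil(c-\eps)L\rceil$ vertices in $J_i$.

Thus a.a.s.\ $\G$ has a component that lies in $J_i$ and has at least $(c-\eps)L$ vertices. By Lemma~\ref{lem:giant}, a.a.s.\ this component is not $\C_1$, and so $|\C_2|\ge(c-\eps)L$. Since $\eps$ was arbitrary, Theorem~\ref{thm:second} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

Fix $s\in(0,1/2)$, and let $\mathcal{L}$ be the event $\{|\C_1|\le(1-s)cN\}$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}: lower bound]
Fix $s'\in(s,1/2)$ and $\mu>\nu$, and choose $\eps>0$ with $(c+\eps)(1-s')\le(1-s)c$. Let $J$ be an arc of length $s'N$. By Lemma~\ref{lem:shield}, the set $Z_J$ contains no vertex of $\G$ with probability at least
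\begin{equation}\label{eq:emptyZ}
\exp\Big(-\big((\mu/\nu)^\alpha I(s')+o(1)\big)N^{1-\alpha}\Big).
\end{equation}
On this event, every component lies in $J$ or in $\T\setminus J$. By~\eqref{eq:h}, every mark is also at least $(\mu/N)^\alpha\min\{\sigma,\sigma'\}$, which exceeds $(s'N)^{-\alpha-\eta}$ for large $N$.

If $\mathcal{L}$ nevertheless fails, then the event of Lemma~\ref{lem:sparse} occurs for one of the arcs $J$ and $\T\setminus J$. By Lemma~\ref{lem:poisson}, this has probability $\exp(-\Omega(N^{1-\alpha+\eta}))$, which is negligible compared with~\eqref{eq:emptyZ}. So a bound of the form~\eqref{eq:emptyZ} holds for $\P(\mathcal{L})$. Let $\mu\downarrow\nu$ and $s'\downarrow s$, and use the continuity of $I$.
\end{proof}

The upper bound has to cover every way in which the giant can break up, including breaking into many pieces. We handle them all at once by separating the component of the top vertex from everything else.

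\begin{proof}[Proof of Theorem~\ref{thm:tail}: upper bound]
By Lemma~\ref{lem:poisson}, it is enough to work in $\Po$. Fix $\mu<\nu$ and a small $\eps>0$, and define $s'$ by
\[
1-s'=\frac{(1-s)c}{c-\eps}+\eps .
\]
Then $s'\in(0,1/2)$, and $s'\to s$ as $\eps\to0$. Cut $\T$ into $M=\lceil\eps N^{1-\alpha}\rceil$ blocks of length $b=N/M$, and let $T$ be the sum of $b\,d(Q)$ over all blocks $Q$.

Call a block \emph{good} if the component of its top vertex, in the graph induced on the block, has at least $(c-\eps)b$ vertices. By Lemma~\ref{lem:dense}, each block fails to be good with probability $q=o(1)$, independently of the others. So the probability that more than $\eps M$ blocks fail is at most $2^Mq^{\eps M}$. This is smaller than $\exp(-KN^{1-\alpha})$ for every constant $K$, once $N$ is large.

\begin{claim}\label{clm:circle}
If $\mathcal{L}$ occurs and at most $\eps M$ blocks are not good, then
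\[
T\ge\big((\mu/\nu)^\alpha I(s')-o(1)\big)N^{1-\alpha},
\]
where the $o(1)$ term is deterministic.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:circle}]
If some block has no vertex, then $T\ge b=\Theta(N^\alpha)$, which is enough because $\alpha>1/2$. So assume that every block has a top vertex.

Let $C$ be the component of the top vertex of the whole graph. Colour a block \emph{red} if its top vertex belongs to $C$, and \emph{blue} otherwise. Let $f$ be the fraction of red blocks. Every good red block contributes at least $(c-\eps)b$ vertices to $C$. Therefore $(f-\eps)(c-\eps)N\le|C|\le(1-s)cN$, that is, $f\le1-s'$. In particular, both colours occur.

Let $\sigma-u_0$ and $\sigma'-u_0$ be the smallest values of $d$ on the red and the blue blocks, respectively. Then $\sigma\le\sigma'$, by the choice of $C$. Put $d^*(Q)=d(Q)-\sigma$ for red blocks and $d^*(Q)=d(Q)-\sigma'$ for blue blocks. As $d^*\ge-u_0$,
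\begin{equation}\label{eq:layers2}
T+Nu_0\ge N\big(f\sigma+(1-f)\sigma'\big)+\int_0^\infty b\cdot\#\{Q:d^*(Q)>u\}\,du .
\end{equation}
Since $f\le1-s'$ and $\sigma\le\sigma'$, the first term on the right is at least $N((1-s')\sigma+s'\sigma')$.

Write $\sigma=(\mu/N)^\alpha\tau$, $\sigma'=(\mu/N)^\alpha\tau'$ and $u=(\mu/N)^\alpha v$, where $v\ge0$. Consider a red block and a blue block, both with $d^*\le u$. Such a pair exists for every $u\ge0$. Their top vertices are not adjacent, so by Lemma~\ref{lem:angle}(ii) their positions satisfy
\[
\sin\big(\pi|x-x'|/N\big)>\big((v+\tau)(v+\tau')\big)^{-1/p}.
\]
Taking $v=0$ shows that $\tau\tau'>1$. For general $v$, we obtain $|x-x'|>\frac N2\,g(v+\tau,v+\tau')$.

List the blocks with $d^*\le u$ in cyclic order. The colour changes at least twice along this list. At each change, the blocks that are skipped have $d^*>u$ and total length at least $\frac N2g(v+\tau,v+\tau')-2b$. Substituting into~\eqref{eq:layers2}, we find that
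\begin{align*}
\frac{T+Nu_0}{\mu^\alpha N^{1-\alpha}}&\ge(1-s')\tau+s'\tau'+\int_0^\infty\Big(g(v+\tau,v+\tau')-\frac4M\Big)_+dv\\
&\ge F_{1-s'}(\tau,\tau')-\int_0^\infty\min\Big\{(1+v)^{-1/\alpha},\frac4M\Big\}\,dv,
\end{align*}
where the second step uses~\eqref{eq:gbound}. The last integral is $o(1)$. By Lemma~\ref{lem:var}(iii),
\[
F_{1-s'}(\tau,\tau')\ge\nu^{-\alpha}I(1-s')=\nu^{-\alpha}I(s'),
\]
and the claim follows.
\end{proof}

Claim~\ref{clm:circle} and Fact~\ref{fact:tops} give
\[
\limsup_{N\to\infty}\frac{\log\P(\mathcal{L})}{N^{1-\alpha}}\le\eps\log(1/\eps)-(1-\eps)(\mu/\nu)^\alpha I(s').
\]
Letting $\eps\downarrow0$ and $\mu\uparrow\nu$ completes the proof.
\end{proof}

\end{document}
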